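\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\DW}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Noncommutative Cosmology for Every Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commutator between the gravitational and matter degrees of freedom of a closed universe is usually either postulated or produced by a special choice of time. We prove that ordinary general relativity forces it. For any closed three-manifold and any scalar potential, the scalar field has a nonzero Dirac bracket with the spatial curvature in every regular gauge, local or nonlocal, that passes through a moment of time symmetry with constant field. No minisuperspace truncation is made, and the statement fails in the truncated model. For positively curved space we give a sharp lower bound on the leading term of the bracket. It does not depend on the clock and holds for all modes of the field but one. It follows from an inequality of Alexandrov--Fenchel type for the DeWitt metric.
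\end{abstract}

Beciu [1] read the large number coincidence as the filling factor of a Landau problem. The coordinates of a particle in a Landau level do not commute, and he was led to propose
\begin{equation}
[\phi,a]=iC \label{beciu}
\end{equation}
for a scalar field $\phi$ and the scale factor $a$. He supported (\ref{beciu}) with a two-oscillator model, to which he added 't Hooft's hypothesis of information loss. Similar relations were introduced by Garc\'{\i}a-Compe\'an, Obreg\'on and Ram\'{\i}rez [2] and are still being studied [3]. In that literature the deformation is an assumption.

The purpose of this paper is to derive a commutator between geometry and matter from the Einstein equations, and to show that no choice of clock removes it.

The second point is the difficult one. Gauge fixing easily produces noncommuting coordinates in a reparametrization invariant system, but in the particle models of [4] another gauge makes them commute again. For gravity, nontrivial brackets have been computed in particular gauges and dressings [5], [6], [7]. The dressing theorem of Donnelly and Giddings [7] does not depend on such a choice, but it rests on the charges at spatial infinity, which a closed universe lacks. For closed universes, particular dressings were constructed recently [8]. Closest in spirit to our argument is the work of H\'aj\'{\i}\v{c}ek [9], who found obstructions to a global time in finite dimensional cosmological models. We know of no earlier result that gives a nonzero commutator between geometry and matter, or a lower bound on it, for an arbitrary clock in a closed universe. We put $\hbar=c=1$ and $\kappa=8\pi G=8\pi l_P^2$.

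The model of [1] shows the difficulty. It is a closed Friedmann universe with a conformal scalar field. In suitable units $X_1=a\phi$, $X_2=a$, and the constraint is
\begin{equation}
P_1^2+X_1^2-P_2^2-X_2^2=0 .
\end{equation}
Let us observe each solution at its maximal expansion, $P_2=0$. Then $a^2=X_1^2+P_1^2$, and the symplectic form and the bracket are
\begin{equation}
dX_1\wedge dP_1=\frac{a}{P_1}\,dX_1\wedge da\quad;\quad \{\phi,a\}_D=\frac{P_1}{a^2} .
\end{equation}
This is the phase space of a lowest Landau level in the magnetic field $a/P_1$, an instance of the flux picture of [10]. The region $a\le a_m$ holds $a_m^2/2$ states, which is the number of matter quanta in a universe of size $a_m$. So the Landau problem and a unit filling factor appear without information loss. However, the condition $P_1=P_2$ is just as admissible near the point $P_1=P_2=0$, $X_1=X_2$. It gives $\phi=1$, hence $\{\phi,a\}_D=0$. In this model the commutator can be gauged away near the point where the motion stops.

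We now show that the full theory does not allow this. Let $\Sigma$ be a closed connected three-manifold with metric $h$, scalar curvature $R$ and extrinsic curvature $K$. Let $\phi$ be minimally coupled, with normal derivative $v$ and an arbitrary smooth potential $V$, which includes any cosmological constant. The momenta are $\sqrt h\,s/2\kappa$ and $\sqrt h\,v$, where $s=K-h\tr K$. The Hamiltonian constraint is
\begin{equation}
H[n]=\frac1{2\kappa}\int d^3x\,\sqrt h\;n\left[\DW(s,s)+\kappa v^2-R+\kappa|\nabla\phi|^2+2\kappa V\right], \label{ham}
\end{equation}
where
\begin{equation}
\DW(s,t)=s^{ij}t_{ij}-\tfrac12\tr s\,\tr t
\end{equation}
is the DeWitt metric [11]. At each point it has one negative and five positive directions, and we call $s$ timelike if $\DW(s,s)<0$. For a lapse and shift $\xi=(n,X)$ we write $C[\xi]$ for the sum of $H[n]$ and the generator of diffeomorphisms along $X$.

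By a \emph{turning point} we mean initial data $z_0$ with
\begin{equation}
K=0,\quad v=0,\quad \phi=\phi_0=\text{const},\quad R(h_0)=2\kappa V(\phi_0). \label{turn}
\end{equation}
The metric $h_0$ need not have any symmetry. We put $\gamma=V'(\phi_0)$. From now on integrals and derivatives refer to $h_0$, and all test functions are smooth. The variables that take the place of $\phi$ and $a$ are
\begin{equation}
\phi[w]=\int w\,\phi\quad;\quad R[f]=\int f\,R(h) .
\end{equation}
In a closed Friedmann universe $R=6/a^2$.

A clock, together with a choice of spatial coordinates, is described by gauge conditions $\chi[\mu]=0$, linear in a pair $\mu$ of a function and a vector field. They may depend on all the fields and momenta, and may be nonlocal. Let $\mathcal S$ be the set where $C$ and $\chi$ vanish. We speak of a \emph{gauge through} $z_0$ if $z_0\in\mathcal S$ and the usual regularity conditions of Dirac's method hold:

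(i) The $\chi[\mu]$ are smooth functionals. At $z_0$, for $F=\phi[w]$, $R[f]$ or $C[\xi]$, one has $\{\chi[\mu],F\}=\int\mu\cdot\xi_F$ with a smooth $\xi_F$. The Faddeev--Popov operator $\xi\mapsto\xi_{C[\xi]}$ is invertible, and we recombine the conditions so that it is the identity.

(ii) On $\mathcal S$ near $z_0$, for $F=\phi[w]$ or $R[f]$, there is a unique $\mu_F$, depending smoothly on the point, such that $\{F-\chi[\mu_F],C[\xi]\}=0$ for all $\xi$.

(iii) Every solution of the linearized equations $\delta C=\delta\chi=0$ at $z_0$ is tangent to a curve in $\mathcal S$.

The Dirac bracket is then
\begin{equation}
\{F,E\}_D=\{F-\chi[\mu_F],\,E-\chi[\mu_E]\}, \label{dirac}
\end{equation}
with $\mu_F,\mu_E$ held fixed inside the bracket. It equals the Poisson bracket of the gauge invariant observables that give the values of $F$ and $E$ when $\chi=0$ [12]. If $h_0$ has Killing vectors, no gauge can fix them. As is customary [13], we then leave the corresponding finitely many constraints to be imposed on the states, and take all vector fields above orthogonal to the Killing vectors.

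The bracket $\{\phi[w],R[f]\}_D$ vanishes at $z_0$ itself. Its leading term nearby is measured by
\begin{equation}
\beta(y,w,f)=\big\{\phi[y],\{\phi[w],R[f]\}_D\big\}_D\Big|_{z_0} .
\end{equation}
Indeed, $\phi[y]$ generates a change of the velocity of the field. In the universe obtained from $z_0$ by giving the field a small velocity $\epsilon y$,
\begin{equation}
\{\phi[w],R[f]\}_D=\epsilon\,\beta(y,w,f)+O(\epsilon^2). \label{expand}
\end{equation}
The clock reacts to this change by moving the slice through a proper time $\epsilon By$, where $By$ is the lapse component of $\xi_{\phi[y]}$. We know nothing about the operator $B$ except that it is linear. Put
\begin{equation}
A=1-\gamma B\quad;\quad Ln=\nabla\nabla n-h_0\,\Delta n-n\Ric .
\end{equation}
Here $L$ is the adjoint of the linearized scalar curvature [14]. In the Appendix we obtain the sum rule
\begin{equation}
\beta(w,y,f)+\beta(y,f,w)-\beta(f,y,w)=2\int f\,\big[\DW(LBy,LBw)+\kappa\,Ay\,Aw\big]. \label{sum}
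\end{equation}

The left side contains only brackets between matter and geometry. The right side is a kinetic energy. To make it vanish, a clock has to cancel the positive energy of the matter against the negative direction of the DeWitt metric. This is what $P_1=P_2$ does in the toy model. In the full theory the cancellation would have to occur at every point for every pair of modes, and the momentum constraint prevents it.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every $\Sigma$, every potential, every turning point $z_0$ and every gauge through $z_0$, the form $\beta$ is not zero. Hence there are $w$ and $f$ such that}
\begin{equation}
\{\phi[w],R[f]\}_D\neq0
\end{equation}
\emph{at points of $\mathcal S$ arbitrarily close to $z_0$.}
\medskip

Some hypothesis on $z_0$ is necessary. Near data on which $v$ vanishes nowhere, $\phi$ can itself serve as the clock, and then it commutes with everything. But a covariant rule for slicing spacetimes cannot skip the turning points. If it does not use a time orientation, every turning point is one of its slices. Even if it does, every turning point of a closed Friedmann universe is one (Appendix, item 7). Such a rule therefore either fails to be regular there or makes geometry and matter noncommuting.

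How small can a clock make the commutator? Suppose that $V(\phi_0)>0$, and that $f$ is a positive function with $Lf$ everywhere timelike. For $f=1$ this means $|\Ric|^2<R^2/2$, which holds whenever $h_0$ has positive sectional curvature. Define
\begin{equation}
\langle y,w\rangle=\int fyw\quad;\quad Qn=\frac{\DW(Lf,Ln)}{f}\quad;\quad P=Q+\kappa\gamma^2 . \label{QP}
\end{equation}
The operators $Q$ and $P$ are elliptic and self-adjoint for $\langle\cdot,\cdot\rangle$, and they do not involve the clock. We assume that $P$ is invertible. This excludes one nonzero value of $\gamma^2$, and for $\gamma=0$ it holds as soon as a gauge through $z_0$ exists (item 4).

\medskip
\noindent\textbf{Theorem 2.} \emph{Under these hypotheses, for every gauge through $z_0$ there is a subspace of codimension at most one in $C^\infty(\Sigma)$ on which}
\begin{equation}
\beta(y,y,f)+\beta(y,f,y)-\beta(f,y,y)\ \ge\ 2\kappa\,\langle y,QP^{-1}y\rangle . \label{bound}
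\end{equation}
\emph{The conditions}
\begin{equation}
\DW(s,Lf)=\kappa\gamma fv\quad;\quad \nabla^j(h-h_0)_{ij}=0 \label{best}
\end{equation}
\emph{define a gauge through $z_0$ in which equality holds for all $y$. If $P$ has a negative eigenvalue, in particular if $\gamma=0$, the restriction to a subspace cannot be dropped.}
\medskip

The eigenvalues of $QP^{-1}$ tend to $1$, so in every gauge infinitely many modes of the field are involved. The reason why at most one mode escapes the bound is geometric. The DeWitt metric has a negative direction at each point of space, yet on deformations of the slice its integral $\int f\,\DW(Ln,Ln)$ has only one negative direction altogether. On the round sphere this is the Alexandrov--Fenchel inequality for three convex bodies and a ball in $\mathbb R^4$. For a general $h_0$ we prove it by adapting the Bochner argument of Shenfeld and van Handel [15], which builds on Hilbert's spectral method.

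Two cases make (\ref{bound}) explicit. First, let $h_0$ be the round three-sphere and $f=1$. On the harmonics of degree $l$ one has $Q=2(l-1)(l+3)/a^4$, with $a^2=3/(\kappa V)$, so that
\begin{equation}
QP^{-1}=\frac{(l-1)(l+3)}{(l-1)(l+3)+9\epsilon_V}\quad;\quad \epsilon_V=\frac{V'^2}{2\kappa V^2}\neq0,\ \frac13 .
\end{equation}
This covers the massive field of [1], without neglecting its mass.

Second, let $\phi_0$ be a critical point of $V$. Then the last two terms on the left of (\ref{bound}) cancel (item 2), and the bound reads
\begin{equation}
\beta(y,y,f)\ge2\kappa\int fy^2 . \label{crit}
\end{equation}
Every gauge that does not involve $v$ has $B=0$ and attains it. York's condition $\tr K=0$ [16] is an example, where it is admissible. There are many such turning points with no symmetry. On the round $\mathbb{RP}^3$ the linearized Yamabe operator $\Delta+R/2$ is invertible, so every nearby conformal class contains a nearly round metric with the same scalar curvature, and generic classes have no conformal Killing vectors [17].

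Take $f=1$ in (\ref{crit}), let $\mathcal V$ be the volume of $h_0$, and define the scale factor by $6/a^2=R[1]/\mathcal V$. For $y$ in the subspace of Theorem 2, with $\int y^2=1$, and for the velocity $\epsilon y$ with $\epsilon>0$, we obtain
\begin{equation}
\{a,\phi[y]\}_D\ \ge\ \frac{4\pi}{3}\,l_P^2\,\frac{a^3}{\mathcal V}\,\epsilon+O(\epsilon^2). \label{aphi}
\end{equation}
This is the form that (\ref{beciu}) takes in general relativity. Its scale is set by the Planck length, as the Landau analogy suggested, and its constant is the best possible.

We turn to the consequences. They hold in any quantization of the gauge fixed theory in which commutators reduce to $i$ times Dirac brackets at leading order. We do not construct such a quantization here.

By Theorem 1, the gauge fixed metric and field cannot both act by multiplication on a wave function $\Psi[h,\phi]$. Nor can the curvature be an ordinary number while the field is an operator. Contrary to the suggestion of [1], the commutator thus limits the semiclassical approximation instead of justifying it. For states peaked on the universes considered in (\ref{aphi}), Robertson's inequality gives, at leading order and whatever the clock,
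\begin{equation}
\Delta a\,\Delta\phi[y]\ \ge\ \frac{2\pi}{3}\,l_P^2\,\frac{a^3}{\mathcal V}\,\epsilon .
\end{equation}

The commutator is not a constant, since it vanishes at $z_0$ and its leading term is odd in the velocity. A constant deformation parameter, as in [2], [3], is therefore not the bracket of these variables in any gauge through a turning point.

Finally, it was argued in [1] that a commutator between geometry and matter excludes a cosmological constant. The commutator found here does not. The examples on $\mathbb{RP}^3$ include the case in which $V$ is a positive constant, and there (\ref{aphi}) holds in full.

Our results concern a neighbourhood of a turning point. They say nothing about the initial singularity, and they do not explain the numerical value in the large number coincidence. They do establish the main proposal of [1], that geometry and matter fail to commute, without a new hypothesis and without a preferred time.

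\bigskip
\bigskip

\noindent{\Large Appendix}

\bigskip

The proofs follow, in the order in which they depend on each other.

\medskip

\textbf{1.} Timelike tensors are definite, $Ln$ is divergence free, and the form
\[
T(n_1,n_2,n_3)=\int n_1\,\DW(Ln_2,Ln_3)
\]
is totally symmetric.

Let $s$ be timelike, with eigenvalues $s_1\ge s_2\ge s_3$. Its trace is not zero, and we may take it positive. If $s_3\le0$, then $(\tr s)^2\le(s_1+s_2)^2\le2|s|^2$, which contradicts $\DW(s,s)<0$.

The Ricci and Bianchi identities give $\nabla^j(Ln)_{ij}=-\frac12n\nabla_iR=0$. Since $\tr Ln=-2\Delta n-Rn$, for any $s$
\begin{equation}
\DW(s,Ln)=s^{ij}\left(\nabla_i\nabla_jn+n\,W_{ij}\right)\quad;\quad W=\tfrac12Rh_0-\Ric . \label{GL}
\end{equation}
Take $s=Ln_2$ and integrate by parts:
\[
T(n_1,n_2,n_3)=\int (Ln_2)^{ij}\left(-\nabla_in_1\nabla_jn_3+n_1n_3W_{ij}\right).
\]
This is symmetric in $n_1,n_3$. The definition is symmetric in $n_2,n_3$, so $T$ is totally symmetric.

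We also note that at a given point $x$ the tensor $Ln(x)$ takes every value as $n$ varies. Indeed, we can prescribe $n(x)=0$ and any Hessian, and the map $t\mapsto t-h_0\tr t$ is invertible.

\bigskip

\textbf{2.} In every gauge through $z_0$,
\begin{equation}
\beta(y,w,f)=2\,T(By,Bw,f)+2\kappa\int w\,Ay\,Af , \label{beta}
\end{equation}
and the sum rule (\ref{sum}) holds.

At $z_0$ we have $\delta R[f]=\int(Lf)^{ij}\delta h_{ij}$. By (\ref{ham}) and (\ref{turn}),
\begin{equation}
\delta H[n]=-\frac1{2\kappa}\,\delta R[n]+\gamma\,\delta\phi[n]. \label{dH}
\end{equation}
Hence, at $z_0$, $H[n]$ commutes with $h$ and $\phi$, and
\begin{equation}
\{s,H[n]\}=Ln\quad;\quad\{v,H[n]\}=-\gamma n\quad;\quad\{v,\phi[w]\}=-w . \label{basic}
\end{equation}
The field $\xi_F$ depends linearly on the differential of $F$ at $z_0$, and $\xi_{H[n]}=(n,0)$. So (\ref{dH}) shows that the lapse component of $\xi_{R[f]}$ is
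\[
2\kappa(\gamma Bf-f)=-2\kappa Af .
\]

At any point of phase space, for $\xi=(n,X)$,
\begin{equation}
\begin{split}
\{\phi[w],C[\xi]\}&=\int w\,(nv+X^i\partial_i\phi),\\
\{R[f],C[\xi]\}&=\int f\,\big(DR_h(2nK)+X^i\partial_iR\big),
\end{split}\label{vel}
\end{equation}
where $DR_h$ is the linearized scalar curvature. Both expressions vanish at $z_0$. Therefore $\mu_{\phi[w]}=\mu_{R[f]}=0$ there.

It follows that the derivation $\{\phi[y],\cdot\}_D$ at $z_0$ is the vector $\delta=\{\phi[y]-C[\xi_{\phi[y]}],\cdot\}$. It annihilates $C$ and $\chi$, so by (iii) it is tangent to a curve $z(\epsilon)$ in $\mathcal S$. By (\ref{basic}),
\[
\delta s=LBy\quad;\quad\delta v=Ay\quad;\quad\delta\phi=0 ,
\]
and $\delta h$ is a Lie derivative of $h_0$. As $R(h_0)$ is constant, $\delta R=0$.

Now differentiate the equation $\{\chi[\mu_F],C[\xi]\}=\{F,C[\xi]\}$ along the curve. The left side gives $\int\delta\mu_F\cdot\xi$, because $\mu_F(z_0)=0$. The right side is read from (\ref{vel}), where the shift terms do not contribute. We find
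\[
\delta\mu_{\phi[w]}=(w\,Ay,\;0)\quad;\quad\delta\mu_{R[f]}=\big(2\,\DW(LBy,Lf),\;0\big).
\]
In (\ref{dirac}) the term $\{\phi[w],R[f]\}$ vanishes identically, and the term with two factors $\chi$ is $O(\epsilon^2)$. The other two terms give
\[
\delta\{\phi[w],R[f]\}_D=\int\delta\mu_{R[f]}\cdot\xi_{\phi[w]}-\int\delta\mu_{\phi[w]}\cdot\xi_{R[f]}
=2\,T(Bw,By,f)+2\kappa\int w\,Ay\,Af .
\]
This proves (\ref{expand}) and (\ref{beta}). If constraints belonging to Killing vectors were left out, (\ref{dirac}) receives a correction proportional to them. Their values and differentials vanish at $z_0$, so the correction is $O(\epsilon^2)$ and the result is the same.

From (\ref{beta}) and the symmetry of $T$,
\[
\beta(y,f,w)-\beta(f,y,w)=2\kappa\int(f\,Ay-y\,Af)\,Aw .
\]
This vanishes if $\gamma=0$, since then $A=1$. In general we add
\[
\beta(w,y,f)=2\,T(f,By,Bw)+2\kappa\int y\,Aw\,Af
\]
and obtain (\ref{sum}).

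\bigskip

\textbf{3.} No linear operator $B$ makes $\beta$ vanish (Theorem 1).

Suppose that $\beta=0$. Since $f$ is arbitrary in (\ref{sum}),
\begin{equation}
\DW(LBy,LBw)=-\kappa\,Ay\,Aw \label{null}
\end{equation}
at every point, for all $y$ and $w$.

If $A=0$, then $\gamma B=1$, and (\ref{null}) says that $\DW(Ly,Ly)=0$ for every $y$. This is false, because $Ly(x)$ can be any tensor.

Otherwise there are a function $y_0$ and an open ball $O$ on which $Ay_0$ has no zero. By (\ref{null}), $s_0=LBy_0$ is timelike on $O$. For an arbitrary $y$ define, on $O$,
\[
\lambda=\frac{Ay}{Ay_0}\quad;\quad t=LBy-\lambda s_0 .
\]
Equation (\ref{null}) gives
\[
\DW(t,s_0)=-\kappa(Ay-\lambda Ay_0)Ay_0=0\quad;\quad\DW(t,t)=-\kappa(Ay-\lambda Ay_0)^2=0 .
\]
A Lorentzian metric is positive definite on the orthogonal complement of a timelike vector. Hence $t=0$, that is, $LBy=\lambda s_0$.

Both $LBy$ and $s_0$ are divergence free, so $s_0^{ij}\nabla_j\lambda=0$. Since $s_0$ is definite, $\lambda$ is constant on $O$. Now $y=Ay+\gamma By$, and therefore, on $O$,
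\[
Ly=L(\lambda Ay_0)+\gamma\lambda LBy_0=\lambda\,Ly_0 .
\]
At a point of $O$ the tensors $Ly$ thus span at most one dimension. By item 1 they span six. This contradiction, with (\ref{expand}), proves the theorem.

\bigskip

\textbf{4.} If $V(\phi_0)>0$, $f>0$ and $Lf$ is timelike, then $Q$ has exactly one negative eigenvalue, counted with multiplicity.

The tensor $Lf$ is definite at each point, $\Sigma$ is connected, and $\int\tr Lf=-R\int f<0$. So $Lf$ is negative definite. By (\ref{GL}), $Q$ is elliptic with positive principal symbol. By item 1,
\begin{equation}
\langle n,Qn'\rangle=T(n,f,n')=\int f\,\DW(Ln,Ln'). \label{QT}
\end{equation}
Thus $Q$ is self-adjoint, with discrete spectrum tending to $+\infty$.

Put $\rho=-\DW(Lf,Lf)/f^2>0$ and consider the weighted problem
\[
Qn=-\sigma\rho\,n .
\]
The number of negative eigenvalues of $Q$ equals the number of positive eigenvalues $\sigma$, as both equal the index of the form (\ref{QT}). The function $n=f$ is a solution with $\sigma=1$. It is positive, so it is the ground state. Hence $\sigma=1$ is simple and all other eigenvalues satisfy $\sigma<1$.

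Let $n$ be any eigenfunction, normalized by $\int f\rho n^2=1$. The component of $Ln$ orthogonal to $Lf$ has nonnegative square, so at each point
\[
\DW(Ln,Ln)\ \ge\ \frac{\DW(Lf,Ln)^2}{\DW(Lf,Lf)}=\frac{(\sigma f\rho n)^2}{-\rho f^2}=-\sigma^2\rho\,n^2 .
\]
Multiply by $f$, integrate and use (\ref{QT}):
\[
-\sigma=\langle n,Qn\rangle\ge-\sigma^2 .
\]
No eigenvalue lies in $(0,1)$, so $\sigma=1$ is the only positive one.

It follows that for $\gamma\neq0$ the operator $P$ is invertible unless $-\kappa\gamma^2$ is the negative eigenvalue of $Q$. For $\gamma=0$, suppose that $Qn=0$. Then $Ln$ is orthogonal to $Lf$ at each point and $\int f\,\DW(Ln,Ln)=0$, so $Ln=0$. By (\ref{dH}) the differential of $H[n]$ vanishes at $z_0$. If a gauge through $z_0$ exists, (i) gives $n=0$.

For $f=1$ we have $Lf=-\Ric$. In terms of the principal sectional curvatures,
\[
\DW(\Ric,\Ric)=|\Ric|^2-\tfrac12R^2=-2(k_1k_2+k_2k_3+k_3k_1),
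\]
so positive curvature is sufficient, as stated in the text.

\bigskip

\textbf{5.} The inequality (\ref{bound}) holds in every gauge through $z_0$.

Let $I(y)$ be its left side. By (\ref{sum}) and (\ref{QT}),
\[
\tfrac12I(y)=\langle By,QBy\rangle+\kappa\,\langle y-\gamma By,\,y-\gamma By\rangle .
\]
Put $B_*=\kappa\gamma P^{-1}$. Completing the square, and using $1-\kappa\gamma^2P^{-1}=QP^{-1}$, we get
\begin{equation}
\tfrac12I(y)=\big\langle(B-B_*)y,\,P(B-B_*)y\big\rangle+\kappa\,\langle y,QP^{-1}y\rangle . \label{square}
\end{equation}
Let $e$ be the normalized eigenfunction for the negative eigenvalue $q$ of $Q$. By item 4, $P$ is nonnegative on the orthogonal complement of $e$. So (\ref{bound}) holds for every $y$ that satisfies the single linear condition $\langle e,(B-B_*)y\rangle=0$. If $P$ is positive, it holds for all $y$.

\bigskip

\textbf{6.} The conditions (\ref{best}) define a gauge that attains the bound, and the exceptional mode does occur.

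Write the first condition as $\chi_\perp=\DW(s,Lf)/f-\kappa\gamma v=0$, with $\DW$ and $L$ taken at $h_0$. By (\ref{basic}), at $z_0$,
\[
\{\chi_\perp,H[n]\}=Pn\quad;\quad\{\chi_\perp,\phi[w]\}=\kappa\gamma w .
\]
The Faddeev--Popov operator at $z_0$ is block diagonal, with blocks $P$ and $X\mapsto\operatorname{div}\mathcal L_Xh_0$. Both are elliptic of second order and invertible, the second on the complement of the Killing vectors. This gives (i). At nearby data the operator is a small perturbation of order at most two, so it and its adjoint remain elliptic and invertible. This gives (ii).

For (iii), let $\zeta$ solve the linearized equations. We seek $z(\epsilon)$ as $z_0+\epsilon\zeta$ plus the Hamiltonian vector at $z_0$ of $\chi[\mu]+C[\xi]$. For large $k$, the pair $(C,\chi)$ is then a smooth function of $\epsilon$ and of $(\mu,\xi)$ in the Sobolev space $H^k\times H^{k+1}$, with values in $H^{k-2}\times H^{k-1}$. Its derivative in $(\mu,\xi)$ at zero is triangular, because the constraints commute at $z_0$. On the diagonal stand the Faddeev--Popov operator and minus its adjoint. The implicit function theorem gives a solution with $(\mu,\xi)=O(\epsilon^2)$. The system is elliptic in the sense of Douglis and Nirenberg, so the solution is smooth.

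The normalized time condition is $\theta=P^{-1}\chi_\perp$. It gives $B=\kappa\gamma P^{-1}=B_*$, and (\ref{square}) shows that equality holds in (\ref{bound}) for all $y$.

Suppose finally that $p=q+\kappa\gamma^2<0$. For a real number $\tau$ replace $\theta$ by
\[
\theta-\tau\,e\,\langle e,\,v+\gamma\theta\rangle .
\]
The added term has rank one and a smooth kernel. It commutes with the constraints at $z_0$, since $\{v+\gamma\theta,H[n]\}=-\gamma n+\gamma n=0$. So the argument above applies, and we again have a gauge through $z_0$. From $\{v+\gamma\theta,\phi[w]\}=-QP^{-1}w$ we get
\[
Bw=B_*w+\tau\,e\,\langle e,QP^{-1}w\rangle .
\]
For $y=e$ the first term on the right of (\ref{square}) equals $\tau^2q^2/p$, which tends to $-\infty$ as $\tau$ grows. Hence no bound independent of the clock holds for all $y$. This completes the proof of Theorem 2.

\bigskip

\textbf{7.} A covariant slicing contains the turning points.

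Consider a rule that assigns to each solution a foliation by the Cauchy level surfaces of a time function, and that commutes with diffeomorphisms. Let $\Sigma_0$ be the slice that carries $z_0$ in its maximal development.

The development has a reflection that fixes $\Sigma_0$ pointwise and preserves the metric and the field. If the rule does not use a time orientation, the reflection permutes the leaves. It therefore maps the leaf through a point of $\Sigma_0$ to itself. A point off $\Sigma_0$ is joined to its mirror image by a timelike curve, so it cannot lie on that leaf. The leaf is thus contained in $\Sigma_0$ and, being a Cauchy surface, equals it.

If $h_0$ is the round sphere, the group $SO(4)$ preserves the solution and its time orientation, and so acts on the open interval of leaves. A compact connected group acts trivially on an interval, since it preserves the order and must fix the end points of each orbit. The leaf through a point of $\Sigma_0$ then contains the orbit of that point, which is $\Sigma_0$.

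\end{document}
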